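\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\allowdisplaybreaks

\begin{document}
\title{Guessing the Codeword under Channel Uncertainty: A Short Proof of the
Collapse of Degrees of Freedom under Finite Precision CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lapidoth, Shamai and Wigger conjectured in 2005 that a multiple antenna
broadcast channel has only one degree of freedom (DoF) if the channel state
information at the transmitter (CSIT) has finite precision. Davoodi and Jafar
proved this for bounded densities. For $K$ single antenna users, with the peak
density of user $k$'s channel growing as $O(P^{\alpha_k/2})$, they obtained the
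sum-DoF bound $1+\alpha_2+\cdots+\alpha_K$. Their proof passes to a
deterministic channel and counts codewords whose images align. In this work we
give a short proof of the same theorem that stays on the Gaussian channel,
involves no counting, and treats all $K$ at once. The key is to let a receiver
guess the codeword by sampling from its posterior distribution. A guess near the
true codeword reveals the codeword, a guess far from it reveals the channel, and
by the chain rule the receiver's mutual information must pay for the sum of the
two. The proof also applies when bounded density is relaxed to finite
differential entropy rate, which is the hypothesis of the original conjecture.
\end{abstract}

\section{Introduction}
With perfect channel state information at the transmitter (CSIT), a multiple
input single output (MISO) broadcast channel (BC) with two antennas and two users
has two degrees of freedom (DoF). Lapidoth, Shamai and Wigger \cite{LSW} showed
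that at most $\frac43$ survive if the fading, given the CSIT, has differential
entropy rate greater than $-\infty$, and they conjectured that the true value is
$1$. Tandon et al.\ \cite{Tandon} recorded the related ``PN'' conjecture, in
which one user's channel is known perfectly. The question is delicate because
uncertainty alone is not enough. Interference alignment achieves more than one
DoF when the channel has finitely many possible states \cite{GJW,MaddahAli}, or
follows suitable coherence patterns \cite{BIA}.

Davoodi and Jafar \cite{DJ} settled both conjectures for channels with bounded
densities, by the method of aligned image sets. Following \cite{BreslerTse}, they
first replace the Gaussian channel by a deterministic integer channel, and then
replace the block power constraint by a per-symbol constraint. They next reduce
to inputs that are functions of one receiver's output. Finally, they bound a
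difference of entropies by the expected number of codewords with a common image,
and estimate that number by summing alignment probabilities over codewords. The
method has since produced many converses, e.g.,
\cite{Sumset,Coherence,JoudehCaire,ChanJafar}. The later treatments known to us
either repeat this counting argument or invoke its conclusion.

\subsection{Overview of Contribution}
We prove the main theorem of \cite{DJ}, for all $K$ and all CSIT exponents, with
none of these reductions and without aligned image sets. Let $X$ be the
codeword, let $B$ be the output of a receiver whose channel $G$ is uncertain, and
let $X'$ be a sample from that receiver's posterior distribution of $X$. Then
\[
I(X;B|G)\ \ge\ I(X;X')+I(X,X';G).
\]
We bound each term on the right by one maximum entropy estimate. The logarithmic
distance between $X$ and $X'$ enters the two estimates with opposite signs and
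cancels. That is the whole proof. It is contained in Section~\ref{sec:proof} and
uses only textbook properties of entropy \cite{CT}. As a by-product, the
conjecture follows under the entropy and moment conditions with which it was
posed in \cite{LSW} (Appendix~\ref{app}).

Several ingredients are borrowed. The channel model, the Fano step, and the
observation that two codewords with nearly the same image confine the channel to
a short interval are from \cite{DJ}. The same geometry underlies Kaufman's proof
\cite{Kaufman} of Marstrand's projection theorem, of which entropy versions are
known, e.g., \cite{Orponen}. The closest antecedent of our argument is due to
Lutz and Stull \cite[Section~3]{LutzStull}. They bound the Kolmogorov complexity
of a point having the same projection as a given point from below, by the sum of
a term for the digits that the points share and a term for the direction of
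projection. Our argument may be read as a Shannon-theoretic counterpart, for
blocks of arbitrary length. Conditionally independent copies are a standard
device for entropy inequalities \cite{ZhangYeung,Tao}, and bounding an entropy
with a heavy tailed test density is familiar from noncoherent fading
\cite{LapidothMoser}. Our contribution is to combine these ideas into a direct
converse. No result from these papers is assumed.

\subsection{Notation}
Logarithms are natural and $[n]=\{1,\dots,n\}$. A symbol without its time index
denotes the whole block, e.g., $Y_k=(Y_k(t))_{t\in[n]}$. We write $O(n)$ for a
quantity at most $cn$ in magnitude, where $c$ depends only on the constants $K$
and $M$ below. Terms $o(n)$ refer to $n\to\infty$ at fixed $P$. By Gibbs'
inequality we mean that $h(U)\le-\E\log q(U)$ for every probability density $q$.

\section{The MISO BC with Perfect CSIT for One User}
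\subsection{Canonical Form}
We use the real valued $K$ user model of \cite{DJ},
\begin{equation}\label{eq:model}
Y_k(t)=\sum_{j<k}G_{kj}(t)X_j(t)+X_k(t)+Z_k(t),\qquad k\in[K],\ t\in[n].
\end{equation}
The noises are i.i.d.\ $\mathcal N(0,1)$ and independent of the messages, the
channel and the CSIT. The coefficients satisfy $|G_{kj}(t)|\le M$ for a constant
$M\ge1$, and may be correlated across space and time. We write $G_k$ for the
array of user $k$'s coefficients, $\T$ for the CSIT, and
$\G=(G_2,\dots,G_K,\T)$. Every receiver knows $\G$.

As in \cite{DJ}, the general two user channel
$Y_k=\tilde G_{k1}\tilde X_1+\tilde G_{k2}\tilde X_2+Z_k$, with entries and
determinant bounded away from zero and infinity, takes this form once
$\tilde G_{11}$, $\tilde G_{12}$ and $\det\tilde G$ are included in $\T$. At each
time one sets
\[
X_1=\tilde G_{11}\tilde X_1+\tilde G_{12}\tilde X_2,\qquad
X_2=\frac{\det\tilde G}{\tilde G_{11}}\,\tilde X_2,\qquad
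G_{21}=\frac{\tilde G_{21}}{\tilde G_{11}},
\]
which increases the power by at most a constant factor.

\subsection{Messages, Rates, Capacity, DoF}
The messages $W_1,\dots,W_K$ are uniform, have rates $R_1,\dots,R_K$, and are
independent of each other and of $\G$. The codeword $X=(X_j(t))$ is a function of
the messages and $\T$, and satisfies $\sum_{j,t}X_j(t)^2\le nP$. A rate tuple is
achievable if every receiver can decode its message with error probability
tending to zero as $n\to\infty$. With $C_\Sigma(P)$ the supremum of achievable
sum rates, we bound the sum-DoF
\[
\mathcal D_\Sigma=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.
\]

\subsection{Non-degenerate Channel Uncertainty}
A \emph{selection} from $G_k$ picks one coefficient $G_{k,j(t)}(t)$ for each
$t\in[n]$. For each $k\ge2$ we assume that $G_k$ has a joint density given $\T$,
and that \emph{either one} of the following holds, with a constant
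$f_k=f_k(P)=O(P^{\alpha_k/2})$ that does not depend on $n$.
\begin{itemize}
\item[(D)] \emph{Bounded density.} For every selection, the conditional density
of the $n$ selected coefficients, given $\T$ and the other entries of $G_k$, is
at most $f_k^n$.
\item[(E)] \emph{Finite entropy rate.} $h(G_k|\T)\ge-n\log f_k$.
\end{itemize}
For $K=2$, condition (D) says that the density of $G_{21}$ given $\T$ is at most
$f_2^n$, which is part of the assumption in \cite{DJ}. For $K>2$ it is the
bounded density assumption of \cite{DJ} in the form used there to bound the
probability of alignment.\footnote{For $\alpha_k>0$, bounds on unconditional
densities would not suffice. Let $K=3$ and $0<\alpha\le\frac12$. Independently at
each time, take $G_{21},G_{31}$ uniform on $[1,2]$ and $G_{32}=G_{31}+\xi$, with
$\xi$ uniform on $[0,P^{-\alpha}]$. Any $r$ coefficients of user 3 have joint
density at most $(P^{\alpha/2})^r$, yet sending $X_2=-X_1$ achieves the DoF tuple
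$(1,0,2\alpha)$.} A bound $f_k^n$ on the joint density of all of $G_k$ implies
(E), so that case is covered too. Nothing is assumed about the dependence between
different users' channels.

\section{Results}
\begin{theorem}\label{thm}
For the $K$ user MISO BC \eqref{eq:model} under non-degenerate channel
uncertainty and for $P\ge e$,
\begin{equation}\label{eq:cap}
C_\Sigma(P)\le\frac12\log P+\sum_{k=2}^K\log f_k+(K-1)\log\log P+c,
\end{equation}
where $c$ depends only on $K$ and $M$. Consequently,
\[
\mathcal D_\Sigma\le1+\alpha_2+\cdots+\alpha_K .
\]
\end{theorem}
The DoF bound under (D) is Theorem~1 of \cite{DJ}.

\subsubsection*{The Conjecture of Lapidoth et al.\ and the ``PN'' Conjecture}
If the $f_k$ do not grow with $P$, then $\mathcal D_\Sigma\le1$, even though user
1's channel is known perfectly. Under (E), the densities need not be bounded.

\subsubsection*{Interference and $X$ Networks}
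The proof applies equally to the fully connected channel
$Y_k=\sum_{j=1}^KG_{kj}X_j+Z_k$ with bounded coefficients, if (D) or (E) holds
for each $k\ge2$. One adds $G_1$ to $\G$ and uses Lemma~\ref{lem} below with
$m=K$ and $X_{m+1}=0$. By transmitter cooperation, the bound then holds for
interference and $X$ networks with single antenna nodes.

\section{Guessing the Codeword under Channel Uncertainty}
This section is informal, and the proof does not depend on it. Take two users and
one channel use, and think of noise as limiting the resolution to $1$. User 1
sees $X_1$ and user 2 sees $GX_1+X_2$. We want to show that user 2 learns about
as much about the codeword as user 1 does.

Let user 2 guess the codeword, and suppose that the guess $X'$ misses $X_1$ by
about $L\ge1$. Given the guess, about $L$ values of $X_1$ remain, so
\[
I(X;X')\gtrsim H(X_1)-\log L .
\]
On the other hand, $X$ and $X'$ both explain what user 2 received, so
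$G(X_1-X_1')+(X_2-X_2')\approx0$. The pair therefore locates $G$ to within $1/L$.
If the density of $G$ is at most $f$, this gives
\[
I(X,X';G)\gtrsim\log L-\log f .
\]
The sum is $H(X_1)-\log f$, whatever $L$ may be. The order of magnitude of $L$ is
in fact random, and specifying it costs about $\log\log P$. If instead $G$ had
finitely many states, then $I(X,X';G)$ would be bounded and the second estimate
would fail, as it must in view of \cite{GJW,MaddahAli}.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}
The first step reduces the theorem to a comparison of two receivers. The
remaining steps make that comparison.

\begin{enumerate}
\item {\bf Reduction to a Difference of Entropies}\\
Let $W_{\ge k}=(W_k,\dots,W_K)$, with $W_{\ge K+1}$ empty. By Fano's inequality,
\[
nR_k\le h(Y_k|W_{\ge k+1},\G)-h(Y_k|W_{\ge k},\G)+o(n).
\]
We sum over $k$, using $h(Y_K|\G)\le\frac n2\log\big(2\pi e(1+KM^2P)\big)$ and
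$h(Y_1|W_{\ge1},\G)=h(Z_1)$, to get
\begin{equation}\label{eq:fano}
n\sum_{k=1}^KR_k\le\frac n2\log P+\sum_{k=2}^K
\big[h(Y_{k-1}|W_{\ge k},\G)-h(Y_k|W_{\ge k},\G)\big]+O(n)+o(n).
\end{equation}

\begin{lemma}\label{lem}
Let $m\in[K]$ and $P\ge e$. Let $X=(X_j(t))_{j\in[m+1],t\in[n]}$ take finitely
many values, each with $\sum_{j,t}X_j(t)^2\le nP$. Let $a$ be a fixed and $G$ a
random $m\times n$ array with entries in $[-M,M]$, where $G$ has a density and
satisfies (D) or (E), with constant $f$ and no $\T$. Let
\[
A(t)=\sum_{j=1}^ma_j(t)X_j(t)+Z_A(t),\qquad
B(t)=\sum_{j=1}^mG_j(t)X_j(t)+X_{m+1}(t)+Z_B(t),
\]
where $Z_A,Z_B\sim\mathcal N(0,I_n)$ and $X,G,Z_A,Z_B$ are independent. Then
\[
h(A)-h(B|G)\le n\log f+n\log\log P+O(n).
\]
\end{lemma}

To apply the lemma, fix $\T=\tau$ and $W_{\ge k}=w$. The codeword then takes
finitely many values and is independent of the channel. Take $m=k-1$, and let $G$
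have the law of $G_k$ given $\T=\tau$. The second entropy in the $k$th bracket of
\eqref{eq:fano} becomes $h(B|G)$. The first becomes an average of $h(A)$ over
$a=(G_{k-1,1},\dots,G_{k-1,k-2},1)$, and the lemma holds for every such $a$. We
use $f=f_k$ under (D), and $n\log f=-h(G_k|\T=\tau)$ under (E). Averaging over
$(\tau,w)$ bounds the bracket by $n\log f_k+n\log\log P+O(n)$. Dividing
\eqref{eq:fano} by $n$ and letting $n\to\infty$ gives \eqref{eq:cap}.

It remains to prove the lemma. Note that $h(G)$ is finite. It is at most
$mn\log(2M)$, and under (D) the chain rule over the $m$ rows gives
$h(G)\ge-mn\log f$. It stays finite when we condition on variables with finitely
many values, so the entropies below can be subtracted freely.

\item {\bf Sampling a Guess from the Posterior}\\
Using fresh randomness, draw $X'$ from the conditional law of $X$ given $(B,G)$.
Then $(X',G,B)$ has the same law as $(X,G,B)$. In particular, $X'$ obeys the
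power constraint, $X'$ is independent of $G$, and
\[
Z'(t)=B(t)-\sum_{j=1}^mG_j(t)X'_j(t)-X'_{m+1}(t)
\]
is $\mathcal N(0,1)$. By data processing, and because $X$ and $X'$ are each
independent of $G$,
\begin{align}
h(B|G)-h(Z_B)=I(X;B|G)&\ge I(X;X'|G)\nonumber\\
&=H(X)+H(X')-H(X,X'|G)\nonumber\\
&=I(X;X')+I(X,X';G).\label{eq:split}
\end{align}
We measure the error $\Delta=X-X'$ of the guess by
\[
L(t)=1+\max_{j\in[m]}|\Delta_j(t)|,\qquad \Lambda=\sum_{t=1}^n\E\log L(t).
\]
Since $\sum_{j,t}\Delta_j(t)^2\le4nP$, Jensen's inequality gives
$\Lambda\le n\log(1+2\sqrt P)$.

\item {\bf A Near Guess Reveals the Codeword}\\
Let $U(t)=A(t)-\sum_{j\le m}a_j(t)X'_j(t)=\sum_{j\le m}a_j(t)\Delta_j(t)+Z_A(t)$.
Since $Z_A$ is independent of $(X,X')$,
\[
I(X;X')\ge I(A;X')=h(A)-h(U|X')\ge h(A)-\sum_th(U(t)).
\]
Apply Gibbs' inequality with the density
$q(u)=\frac\epsilon2(1+|u|)^{-1-\epsilon}$, and use
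$1+|U(t)|\le(mM+|Z_A(t)|)L(t)$. This yields
\[
\sum_th(U(t))\le n\log\frac2\epsilon+(1+\epsilon)\sum_t\E\log(1+|U(t)|)
\le n\log\frac2\epsilon+(1+\epsilon)\big(\Lambda+n\log(mM+1)\big).
\]
Choose $\epsilon=1/\log P\le1$, so that $\epsilon\Lambda=O(n)$. Then
\begin{equation}\label{eq:near}
I(X;X')\ge h(A)-\Lambda-n\log\log P-O(n).
\end{equation}

\item {\bf A Far Guess Reveals the Channel}\\
Write $V=(X,X')$. Let $j(t)$ be the first index attaining the maximum in $L(t)$,
and let $\sigma(t)\in\{\pm1\}$ be the sign of $\Delta_{j(t)}(t)$, with
$\sigma(t)=1$ if it is zero. These are functions of $V$. Let $S(t)=G_{j(t)}(t)$,
and let $\bar S$ list the other entries of $G$ in order. By the chain rule,
\begin{equation}\label{eq:chain}
I(V;G)=\big[h(G)-h(\bar S|V)\big]-h(S|\bar S,V).
\end{equation}
We claim that the bracket is at least $-n\log f-O(n)$. If $m=1$, then $\bar S$ is
empty and this is immediate. Under (E) it follows from
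$h(\bar S|V)\le(m-1)n\log(2M)$. Under (D), let $p$ be the density of $G$, and let
$q_v$ be the marginal density, under $p$, of the entries that are left unselected
when $V=v$. There are finitely many selections, so $p(G)\le f^nq_V(\bar S)$
almost surely. Gibbs' inequality, applied given $V$, then shows that
$h(G)\ge-n\log f-\E\log q_V(\bar S)\ge-n\log f+h(\bar S|V)$.

For the last term of \eqref{eq:chain}, the definitions of $B$ and $Z'$ give
\[
\sum_{j=1}^mG_j(t)\Delta_j(t)+\Delta_{m+1}(t)=Z'(t)-Z_B(t).
\]
Hence $L(t)S(t)=S(t)+\sigma(t)\Delta_{j(t)}(t)S(t)$ differs from
\[
N(t)=S(t)+\sigma(t)\big(Z'(t)-Z_B(t)\big)
\]
by a function of $(\bar S,V)$. Given $V$, multiplying each $S(t)$ by $L(t)$ adds
$\sum_t\log L(t)$ to the entropy. Also, $\E N(t)^2\le(M+2)^2$ by the triangle
inequality in $L^2$. Therefore
\[
h(S|\bar S,V)+\Lambda=h(N|\bar S,V)\le\sum_th(N(t))
\le\frac n2\log\big(2\pi e(M+2)^2\big).
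\]
Substituting in \eqref{eq:chain},
\begin{equation}\label{eq:far}
I(X,X';G)\ge\Lambda-n\log f-O(n).
\end{equation}

\item {\bf Adding the Two Bounds}\\
When \eqref{eq:near} and \eqref{eq:far} are inserted in \eqref{eq:split},
$\Lambda$ cancels and leaves
\[
h(B|G)\ge h(A)-n\log f-n\log\log P-O(n).
\]
This proves Lemma~\ref{lem}, and with it Theorem~\ref{thm}.\hfill$\Box$
\end{enumerate}

\section{Discussion}
The reductions in \cite{DJ} serve to make counting possible. Counting needs a
discrete alphabet, a bounded range for each symbol, and one codeword for each
output of the first receiver. Once the set of aligned codewords is replaced by a
single posterior sample, none of these is needed. Noise enters through its low
order moments, and power through the average $\Lambda$. For two users the channel
law enters only through $h(G)$, which explains why a pointwise bound on the
density can be dropped. Aligned image sets have also yielded finer statements,
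such as the sum-set inequalities of \cite{Sumset}. We have not addressed those
here, and it is natural to ask whether they admit similar proofs.

\appendix
\section{Unbounded Fading and the Original Conjecture}\label{app}
This appendix is not needed for Theorem~\ref{thm}. The model of \cite{LSW} has
$Y_k=G_{k1}X_1+G_{k2}X_2+Z_k$ for $k=1,2$, with possibly unbounded fading. With
$\|\cdot\|$ the Euclidean norm over antennas and time, its assumptions imply that
for large $n$
\[
\E\|X\|^2\le nP,\qquad \E\|G_k\|^2\le nM^2,\qquad h(G_2|\T)\ge-n\log f,
\]
for some constants $M$ and $f$. We show that \eqref{eq:cap} still holds with
$K=2$ and $f_2=f$, so that $\mathcal D_\Sigma\le1$, as conjectured in \cite{LSW}.

Follow Section~\ref{sec:proof} with $\G=(G_1,G_2,\T)$, $m=2$ and $X_3=0$. In
Step~1, Cauchy--Schwarz and Jensen's inequality give
\[
h(Y_2|\G)\le\frac12\sum_t\E\log\Big(2\pi e\big(1+\|G_2(t)\|^2\big)
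\big(1+\E\big[\|X(t)\|^2\,\big|\,\T\big]\big)\Big)\le\frac n2\log P+O(n).
\]
For fixed $(\tau,w)$ and a fixed value $a$ of $G_1$, put
\[
\rho=\tfrac1n\E\big[\|X\|^2\,\big|\,\tau,w\big],\qquad
\mu=\tfrac1n\E\big[\|G_2\|^2\,\big|\,\tau\big],\qquad
\nu=\tfrac1n\|a\|^2 .
\]
Their means are at most $P$, $M^2$ and $M^2$, respectively. The entropy
$h(G_2|\T=\tau)$ is at most $n\log(2\pi e(1+\mu))$ and has mean greater than
$-\infty$, so it is finite for almost every $\tau$. Steps~2--4 used the bounds on
the codeword and the coefficients in four estimates. By Jensen's inequality over
$t$, these can be replaced by
\begin{align*}
\Lambda&\le n\log(1+2\sqrt\rho), &
\sum_t\E\log(1+|U(t)|)&\le\Lambda+n\log(2+\sqrt{2\nu}),\\
h(\bar S|V)&\le\frac n2\log\big(2\pi e(1+\mu)\big), &
\sum_th(N(t))&\le\frac n2\log\big(2\pi e(2+\sqrt\mu)^2\big).
\end{align*}
Keep $\epsilon=1/\log P$. Each logarithm in these upper bounds is concave and
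increasing in $\rho$, $\mu$ or $\nu$. Averaging over $(\tau,w,a)$ therefore
bounds the bracket in \eqref{eq:fano} by $n\log f+n\log\log P+O(n)$, as
before.\hfill$\Box$

\end{document}
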